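# Spectral weight of charged polarons and molecules in an interacting Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-energy envelope of the spectral function of a mobile ion in a Bose-Einstein condensate (BEC) from the microscopic Hamiltonian, without an ansatz or the Bogoliubov approximation. When the atom-atom scattering length $a$ tends to zero at fixed healing length, the spectral weights are exponential in $1/a$. We prove that their exponents follow from a least-action principle for the atomic density in imaginary time, for any depth of the atom-ion potential and any ion mass. The result includes the repulsion between bound atoms and reaches the ground state. In a dilute BEC of density $n_0$, the weight at the energy of a large $l$-atom molecular ion is $(n_0a)^{l[1+o(1)]}$. We also obtain the exact exponent of the quasiparticle residue and show that the commonly used overlap of Gross-Pitaevskii wave functions does not give it.

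---

The polarisation potential of an ion reaches much further than the forces between neutral atoms. An ion in a BEC can therefore collect a large number of atoms and form a mesoscopic molecule [2]. Monte Carlo calculations find more than a hundred bound atoms when $a$ is two percent of the range of the potential [3]. Whether such states can be seen in spectroscopy depends on their overlap with the undisturbed condensate.

Christensen, Camacho-Guardian and Bruun [1] used a coherent state ansatz to predict an infinite ladder of molecular lines, as found also for neutral impurities [4]. From a simplified model they concluded that the $l$th line has a weight proportional to $n_0^l$. They noted that their theory omits the repulsion between bound atoms and fails for large molecules. Gross-Pitaevskii (GP) theory includes this repulsion in the ground-state energy [5], and the residue is then estimated from the overlap of two condensate wave functions [6]. Variational theories with more correlations give approximate weights for the lowest states [7]. Rigorous many-body results on the spectrum concern impurities that deform the condensate only weakly [8]. Meanwhile, low-lying states of neutral impurities have been observed [9]. To our knowledge, there is no controlled theory of the spectral weights once the repulsion in the dressing cloud matters.

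Here we give such a theory. We first obtain the imaginary-time Green's function of the ion to exponential accuracy, and from it the envelope of the spectrum, the residue and the weights of large molecules. The link between the Green's function and the envelope is familiar from work statistics after a quench [10]. Actions like ours appear in hydrodynamic instanton theory, Schrödinger bridges and mean-field games [11], and large deviations of other observables in Bose gases are studied in Refs. [12]. All proofs are in the Supplemental Material.

***Model.—*** We place $N$ bosons of mass $m_B$ and an ion of mass $M$ in a periodic cube of side $L$. We set $\hbar=2m_B=1$ and measure lengths in units of the range $r_{\rm ion}$ of the atom-ion potential. The Hamiltonian is

$$
H=-\frac{\nabla_X^2}{2M}+H_B+\sum_iV(x_i-X),\qquad
H_B=-\sum_i\nabla_i^2+\sum_{i<j}\frac1{a^2}\,v\Big(\frac{x_i-x_j}{a}\Big)-E_B. \tag{1}
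$$

The potential $v\ge0$ is smooth, radial and compactly supported, with scattering length one. The constant $E_B$ gives the ground state $\Psi_B$ of $H_B$ zero energy.

The atom-ion potential $V$ is smooth, is $O(r^{-4})$ together with its derivatives, and is summed over periodic images. This includes the regularised polarisation potential of Ref. [1] with any number of bound states. We also allow a *pinned* ion, meaning $M=\infty$ and $X=0$.

We take the GP limit

$$
a\to0\quad\text{with}\quad L,\ M,\ V\ \text{and}\ \nu=n_0a\ \text{fixed}. \tag{2}
$$

The healing length $\xi=(8\pi\nu)^{-1/2}$ and $\mathcal N=Na=\nu L^3$ are then fixed, and the dressing cloud holds of order $1/a$ atoms.

Let $\Psi(0)$ be the product of $\Psi_B$ and a zero-momentum (or pinned) ion. The spectral function, its integrated weight and the Green's function are

$$
A(\omega)=\langle\Psi(0)|\delta(\omega-H)|\Psi(0)\rangle,\quad W(\omega)=\int_{-\infty}^\omega\!A,\quad G(\tau)=\int\!A(\omega)e^{-\omega\tau}d\omega .
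$$

The ground state $\Psi_0$ of $H$ has energy $E_0$ and residue $Z=|\langle\Psi(0)|\Psi_0\rangle|^2$.

***Dressing cloud.—*** We write the atomic density as $\rho/a$, so that $\int\rho=\mathcal N$, and define

$$
\mathcal E[\rho]=\int\big[\,|\nabla\sqrt\rho|^2+4\pi(\rho-\nu)^2\big],\qquad
\mathcal V[\rho]=\min_X\int V(x-X)\rho(x)\,d^3x . \tag{3}
$$

For a pinned ion the minimum over $X$ is replaced by $X=0$. The GP energy in a potential $U$ is $e(U)=\min_\rho\{\mathcal E[\rho]+\int U\rho\}$, with minimiser $\rho_U$. The ground-state energy obeys $aE_0\to\varepsilon_0\equiv e(V)$. This static fact is a direct consequence of the theorem of Lieb, Seiringer and Yngvason [13]. The spectral weights require more, since they depend on how the cloud is assembled.

***Variational principle.—*** A *flow* is a density $\rho_t\ge0$ and a current $j_t$, defined for all real $t$, with $\int\rho_t=\mathcal N$ and $\partial_t\rho+\nabla\cdot j=0$. Its kinetic energy is $K=\int|j|^2/4\rho$. Our main result is that, in the limit (2) and for every $\tau>0$,

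$$
\boxed{\;-a\ln G(\tau)\;\longrightarrow\;\mathcal G(\tau)=\inf_{\rm flows}\Big\{\int_{-\infty}^{\infty}(K+\mathcal E)\,dt+\int_0^\tau\mathcal V\,dt\Big\}.\;} \tag{4}
$$

The flow starts at the uniform density, gathers atoms around the ion and returns. It is allowed to start before the ion arrives, which accounts for the quantum fluctuations of the condensate.

The exponent depends on $v$ only through its scattering length. It contains the bare atom mass rather than the reduced mass, and it is the same for all finite $M$. An ion that carries of order $1/a$ atoms simply follows the bottom of the well that they create.

***Spectral function.—*** Define

$$
I(\varepsilon)=\sup_{\tau\ge0}\,[\mathcal G(\tau)-\tau\varepsilon]. \tag{5}
$$

At every energy $\varepsilon$ we have $\limsup a\ln W(\varepsilon/a)\le-I(\varepsilon)$. The function $\mathcal G$ is concave, so it is differentiable at all but countably many $\tau$. At each energy $\varepsilon=\mathcal G'(\tau)$ with $\tau>0$ the bound is attained:

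$$
\lim_{\delta\to0}\,\lim_{a\to0}\,a\ln\int_{|a\omega-\varepsilon|<\delta}A(\omega)\,d\omega=-I(\varepsilon). \tag{6}
$$

Here and in Eq. (11), the inner limit may be read as either the upper or the lower limit. For a pinned ion, $\mathcal G$ is differentiable everywhere. Equation (6) then covers the whole interval from the ground-state energy $\varepsilon_0$ to the mean energy $\nu\int V$.

***Polarons.—*** The function $I$ is infinite below $\varepsilon_0$ and finite at $\varepsilon_0$. The ground state alone carries this limiting weight:

$$
-a\ln Z\longrightarrow\mathcal S=I(\varepsilon_0)=2\inf_{\rm flows}\Big\{\int_{-\infty}^0(K+\mathcal E)\,dt+\int_0^\infty(K+\mathcal E+\mathcal V-\varepsilon_0)\,dt\Big\}. \tag{7}
$$

The exponent $\mathcal S$ is bounded uniformly in $L\ge1$ at any coupling, so it does not grow with the volume.

The overlap of the two GP product states gives instead $Z=e^{-\mathcal S_{\rm GP}/a}$, with

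$$
\mathcal S_{\rm GP}=-2\mathcal N\ln\Big(\mathcal N^{-1}\!\int\sqrt{\nu\rho_V}\Big)\ \ge\ \int(\sqrt{\rho_V}-\sqrt\nu)^2 .
$$

The last expression is the coherent-state form used in Ref. [6]. For a pinned ion and every non-constant $V$ we prove

$$
\mathcal S>\mathcal S_{\rm GP}. \tag{8}
$$

GP theory therefore overestimates the residue by an exponentially large factor, in the same limit in which it gives the exact energy.

For a shallow potential $gV$ the difference is explicit, for both mobile and pinned ions. With $V_k=\int Ve^{-ik\cdot x}$ and $E_k=(k^4+16\pi\nu k^2)^{1/2}$, we find to leading order in $g$

$$
\mathcal S=\frac{g^2\nu}{L^3}\sum_{k\ne0}\frac{k^2|V_k|^2}{E_k^3},\qquad
\mathcal S_{\rm GP}=\frac{g^2\nu}{L^3}\sum_{k\ne0}\frac{k^4|V_k|^2}{E_k^4}. \tag{9}
$$

The first formula is the Bogoliubov result for a heavy impurity, which is a check on Eq. (7). Mode by mode it exceeds the second by the factor $[1+2/(k\xi)^2]^{1/2}$. The ratio of the exponents thus diverges as $\xi/r_{\rm ion}\to0$.

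***Molecular ions.—*** Suppose that $-\nabla^2+V$ has a bound state in $\mathbb R^3$. The GP energy of $l=\lambda/a$ atoms bound to the ion in vacuum is $e_c(\lambda)/a$, where

$$
e_c(\lambda)=\inf_{\|\phi\|^2\le\lambda}\int_{\mathbb R^3}\big(|\nabla\phi|^2+V\phi^2+4\pi\phi^4\big). \tag{10}
$$

This function is convex, non-increasing and bounded below. It replaces the equally spaced ladder of Ref. [1]. For every $\lambda>0$ with $e_c(\lambda)>e_c(\infty)$, and any choice of $L\ge\nu^{-1/2}$, we prove

$$
\lim_{\nu\to0}\,\lim_{a\to0}\ \frac{a\ln W\big(e_c(\lambda)/a\big)}{\ln\nu}=\lambda . \tag{11}
$$

This holds for mobile and pinned ions, with no exceptional energies. In other words, the weight at and below the energy of the $l$-atom molecule is

$$
W=(n_0\,a\,r_{\rm ion}^2)^{\,l\,[1+o(1)]}.
$$

The density scaling proposed in Ref. [1] therefore extends to molecules whose energy is strongly modified by repulsion, all the way to the bottom of the ladder. For these molecules the small parameter is $(r_{\rm ion}/\xi)^2$ rather than $n_0r_{\rm ion}^3$.

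***Conclusions and outlook.—*** We have derived the low-energy spectral weights of an ion in an interacting BEC from a least-action principle. It gives the envelope of the molecular spectrum and the exact exponent of the residue, and it corrects the GP overlap formula.

Our results determine exponents. They do not resolve individual lines or give prefactors, and they do not describe the spectrum above its mean. The limit $a\to0$ is taken at a fixed, arbitrarily large volume. For a mobile ion outside the dilute limit we have not excluded kinks in $\mathcal G$. At the energies skipped by such a kink, we prove only the upper bound on $W$. It would be interesting to settle this point and to take the thermodynamic limit first.

---

# Supplemental Material

Constants $C$ do not depend on $N$. We write $\|\cdot\|$ for the $L^2$ norm, $\|q\|_{-1}=\|\nabla\nabla^{-2}q\|$, and $p_s$ for the kernel of $e^{s\nabla^2}$. A *state* is a normalised, positive, Lipschitz, Bose-symmetric wave function. The lowest eigenvalue of $H_B+\sum_iU(x_i)$ is $E_N(U)$.

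For smooth $U$, the minimiser $\rho_U$ is unique, smooth and positive. Its square root is the zero mode of $h_U=-\nabla^2+U+8\pi(\rho_U-\nu)-\mu\ge0$. Expanding the square gives

$$
\mathcal E[\rho]+\int U\rho-e(U)=\langle\sqrt\rho\,|h_U|\sqrt\rho\,\rangle+4\pi\|\rho-\rho_U\|^2. \tag{S1}
$$

Mollifying a flow in $(t,x)$ and mixing it slightly with the uniform flow does not increase $\int(K+\mathcal E)dt$, by convexity. It changes $\int_0^\tau\mathcal V\,dt$ arbitrarily little. In Eq. (4) we may therefore use smooth positive flows, and replace $\mathcal V$ by $\int V(x-X_t)\rho_t$ with an infimum over smooth paths $X_t$.

## A. Curves of probability densities

Let $H_t$ be $-\nabla^2$ plus a potential on a flat torus, smooth in space and piecewise smooth in time. The ion is included by rescaling $X$. Let $P_t$ be positive Lipschitz probability densities, continuous and piecewise differentiable in $t$. We say that this curve has speed at most $\sigma_t$ if $|\int\dot P_t\Theta|\le\sigma_t(\int P_t|\nabla\Theta|^2)^{1/2}$ for all Lipschitz $\Theta$. Then

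$$
\Big\langle\sqrt{P_{t_1}}\Big|\mathcal Te^{-\int_{t_0}^{t_1}H_t\,dt}\Big|\sqrt{P_{t_0}}\Big\rangle\ \ge\ \exp\Big(-\int_{t_0}^{t_1}\Big[\frac{\sigma_t^2}4+\langle\sqrt{P_t}|H_t|\sqrt{P_t}\rangle\Big]dt\Big). \tag{S2}
$$

We call the last integral the *cost* of the curve. This is the Schrödinger-bridge inequality [11].

To prove it, solve $\dot\psi=-H_t\psi$ with $\psi_{t_0}=\sqrt{P_{t_0}}$, and put $\Theta=\ln(\psi/\sqrt P)$. Integration by parts gives

$$
\frac d{dt}\int P\Theta=\int\dot P\Theta+\int P|\nabla\Theta|^2-\langle\sqrt P|H_t|\sqrt P\rangle\ge-\frac{\sigma^2}4-\langle\sqrt P|H_t|\sqrt P\rangle .
$$

Initially $\Theta=0$. At $t_1$, Jensen's inequality gives $\langle\sqrt P|\psi\rangle=\int Pe^\Theta\ge e^{\int P\Theta}$, which proves Eq. (S2).

We will also need the one-particle case $P=\rho/\mathcal N$. Let $t_0\to-\infty$ and $t_1\to\infty$ along times at which $\rho_t\to\nu$. For a smooth positive flow of finite action this gives

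$$
\int_{-\infty}^\infty\!\big(K+\|\nabla\sqrt\rho\|^2\big)dt+\int_0^\tau\!\!\int U_t\rho_t\,dt\ \ge\ -\mathcal N\ln\frac{\langle1|\mathcal Te^{-\int_0^\tau(-\nabla^2+U_t)dt}|1\rangle}{L^3}. \tag{S3}
$$

## B. Correlated trial curves

Let $f$ solve $-2\nabla^2f+vf=0$ with $f\to1$ at infinity. It is non-decreasing, $f(0)>0$, and $f=1-1/r$ outside the support of $v$. For large $b$ put $f_b=\min\{f/f(b),1\}$. Then $\int(2|\nabla f_b|^2+vf_b^2)=8\pi/f(b)$.

Given a smooth positive flow on a compact time interval, define

$$
Q_t=\prod_i\frac{\rho_t(x_i)}{\mathcal N},\qquad J=f_b\Big(\min_{i<j}\frac{|x_i-x_j|}a\Big),\qquad P_t=\frac{Q_tJ^2}{z_t},
$$

where $z_t$ normalises $P_t$. We have $f(0)\le J\le1$. The set $\mathcal B=\{J\ne1\}$ has $Q(\mathcal B)\le CN^2(ba)^3=O(1/N)$, so $z=1-O(1/N)$.

For the energy we use

$$
\int|\nabla(\sqrt QJ)|^2=\int Q|\nabla J|^2-\int J^2\sqrt Q\,\nabla^2\sqrt Q .
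$$

In the last term and in the external potential, replacing $J$ by 1 causes an error $O(1)$. With $r_{ij}=|x_i-x_j|$, we also have $J\le f_b(r_{ij}/a)$ for every pair and $|\nabla J|^2\le2a^{-2}\sum_{i<j}f_b'(r_{ij}/a)^2$. Hence

$$
a\Big\langle\sqrt P\Big|H_B+E_B+\sum_iU(x_i)\Big|\sqrt P\Big\rangle\le\int\Big(|\nabla\sqrt\rho|^2+U\rho+\frac{4\pi\rho^2}{f(b)}\Big)+o(1). \tag{S4}
$$

For the speed, put $\Gamma=\partial_t\ln Q$ and subtract from $\Theta$ its $P$-mean. Then

$$
z\int\dot P\Theta=\int Q\,\Gamma\Theta-\int Q(1-J^2)\Gamma\Theta .
$$

By the continuity equation, the first term is $\int Q\,u\cdot\nabla\Theta$ with $u_i=(j/\rho)(x_i)$. It is at most $(\int Q|u|^2/J^2)^{1/2}(z\int P|\nabla\Theta|^2)^{1/2}$, and $\int Q|u|^2/J^2=4K/a+O(1)$.

The second term is at most $(\int Q\Gamma^4)^{1/4}Q(\mathcal B)^{1/4}(\int Q\Theta^2)^{1/2}$. Since $\Gamma$ is a sum of $N$ independent, bounded, centred variables, $\int Q\Gamma^4\le CN^2$. The product measure $Q$ obeys a Poincaré inequality with an $N$-independent constant. So does $P$, because $P/Q$ is bounded above and below uniformly in $N$ [14]. Thus $\int Q\Theta^2\le C\int P|\nabla\Theta|^2$, and the second term adds only $CN^{1/4}$ to the speed. We conclude that

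$$
a\sigma^2/4\le K+o(1). \tag{S5}
$$

## C. Static energies

For smooth $U$,

$$
aE_N(U)\to e(U),\qquad aE_B\to4\pi\nu^2L^3. \tag{S6}
$$

This is the theorem of Ref. [13]. Since it is stated there for traps, we include a proof for the torus. The upper bound on $a[E_N(U)+E_B]$ is Eq. (S4) with $b\to\infty$.

For the lower bound we use Dyson's lemma [13]. Let $v_a=a^{-2}v(\cdot/a)$. If $w\ge0$ is radial, vanishes within the range of $v_a$ and beyond $R$, and has $\int w=4\pi a$, then

$$
\int_{|x|<R}\big(|\nabla\psi|^2+\tfrac12v_a\psi^2\big)\ge\int w\psi^2 .
$$

Let $\Psi$ be the ground state. The upper bound gives $\|\nabla_1\Psi\|\le C$, so along a subsequence the scaled density converges in $L^1$ to some $\rho$. Fix a small $\eta$, set $R=(\eta a)^{1/3}$, and call an atom *isolated* if no other atom is within $2R$ of it. By the Hölder and Sobolev inequalities in $x_1$, atom 1 fails to be isolated with probability at most $C\eta^{2/3}$.

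For fixed $x_2,\dots,x_N$, take the disjoint balls of radius $R$ around the atoms that are isolated among these. Apply Dyson's lemma in each ball, with $w$ constant on $R/2<|x|<R$. The sum $\bar w$ of these potentials is at most $C/\eta$. Replacing $\bar w$ by $p_s*\bar w$ therefore changes its expectation by at most $C\sqrt s/\eta$. Moreover, $p_s*w=4\pi a\,[p_s+o(1)]$ uniformly.

Now sum over the choice of atom 1 and multiply by $a$. Up to $C\sqrt s/\eta+o(1)$, the interaction and the kinetic energy inside the balls give at least

$$
4\pi\big\langle\|p_{s/2}*\mu'\|^2\big\rangle\ge4\pi\|p_{s/2}*\langle\mu'\rangle\|^2,\qquad\mu'=a\sum_{i\ \rm isolated}\delta_{x_i}.
$$

Any weak limit of $\langle\mu'\rangle$ lies below $\rho$ and misses a mass of at most $C\eta^{2/3}$.

Outside the balls, use $|\nabla_1\Psi|^2\ge\beta\cdot\nabla_1\Psi^2-|\beta|^2\Psi^2$ for a smooth vector field $\beta(x_1)$. This contributes at least $\int(\beta\cdot\nabla\rho-|\beta|^2\rho)-C_\beta\eta^{1/3}-o(1)$.

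Let $N\to\infty$, then $s\to0$, then $\eta\to0$, and finally maximise over $\beta$. The result is $\int(|\nabla\sqrt\rho|^2+4\pi\rho^2)$, which proves Eq. (S6).

For a mobile ion, dropping its kinetic energy gives $E_0\ge E_N(V)$. Placing it in a fixed narrow wave packet $\chi$ gives $\limsup aE_0\le e(V*\chi^2)$. Hence $aE_0\to\varepsilon_0$.

## D. Joining a low-energy state to the ground state

Let $\tilde H$ be $H_B$ or $H-E_0$. We prove the following statement.

*For each $\eta>0$ there is an $\eta'>0$ such that, for large $N$, the density of any state $\Phi$ with $a\langle\Phi|\tilde H|\Phi\rangle\le\eta'$ can be joined to the ground-state density by a curve of cost at most $\eta/a$. If a mobile ion is present, $\Phi$ is assumed to be translation invariant.*

**Concentration.** If the ion is mobile, condition on its position, which is uniformly distributed. By Sec. C, the atoms are then in a state whose energy in the static potential $U=0$ or $V$ is within $[\eta'+o(1)]/a$ of $E_N(U)$.

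For a smooth test function $u$, put $Y=a\sum_iu(x_i)-\int u\rho_U$. Equation (S1) gives $e(U\mp\zeta u)\ge e(U)\mp\zeta\int u\rho_U-C\zeta^2$ for $\zeta>0$. Together with Eq. (S6), this yields the operator inequalities

$$
a\Big[H_B+\sum_iU(x_i)-E_N(U)\Big]\ge\pm\zeta Y-C\zeta^2-o(1).
$$

Combine the two signs with a smooth partition $\chi_+(Y)^2+\chi_-(Y)^2=1$ that switches within $|Y|<\zeta$. The localisation error vanishes because $|\nabla Y|^2=O(a)$. Thus $\langle|Y|\rangle\le\eta'/\zeta+C\zeta+o(1)$.

On a compact space, finitely many test functions control the quadratic Wasserstein distance to any given accuracy. For small $\eta'$, the empirical measures of both $\Phi$ and the ground state are therefore close to $\rho_U$ in this distance, with high probability.

Draw configurations $x$ and $y$ from the two states with a common ion position. Relabel the atoms of $y$ optimally, breaking ties at random. By Bose symmetry this preserves both marginals. We obtain a coupling with mean squared distance at most $\delta N$, where $\delta\to0$ as $N\to\infty$ and then $\eta'\to0$.

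**The curve.** First run the heat flow $P_t=e^{t\nabla^2}\Phi^2$ for a time $s\le1$. Its squared speed is $4\|\nabla\sqrt{P_t}\|^2\le4\|\nabla\Phi\|^2\le CN$. By the Sobolev inequality in $x_1$, its interaction energy is at most

$$
CN^2\|v_a*p_{2t}\|_{3/2}\le CNt^{-1/2},
$$

since $\|v_a\|_1=Ca$. This step costs at most $CN\sqrt s$. The same holds for the heat flow from the ground state, which we traverse backwards as the last step.

In between, move from $x$ to $y$ along a shortest line in a time $T$, and convolve the law of the moving point with $e^{s\nabla^2}$. The squared speed is at most $\delta N/T^2$. The kinetic energy is at most $CN/s$, and the interaction is at most $CNs^{-3/2}$. This step costs at most $CN(\delta/T+Ts^{-3/2})$.

With $s=\delta^{2/5}$ and $T=\delta^{4/5}$, the total cost is at most $CN\delta^{1/5}$. This proves the statement.

## E. The Green's function

The Feynman-Kac formula for the ion gives $G(\tau)=\mathbb E\,G_X$. The average is over Brownian paths with a uniformly distributed starting point, and

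$$
G_X=\langle\Psi_B|\mathcal Te^{-\int_0^\tau[H_B+\sum_iV(x_i-X_t)]dt}|\Psi_B\rangle>0 .
$$

For a pinned ion only the path $X_t=0$ occurs.

**Lower bound on $G$.** Take a smooth positive flow and a smooth path $\bar X$ whose action is close to $\mathcal G(\tau)$. The ion stays within a distance $\delta$ of $\bar X$ with a positive probability that is independent of $N$. For such paths, positivity of the kernels gives $G_X\ge e^{-CN\delta}G_{\bar X}$.

Since $\int\mathcal E\,dt<\infty$, we can choose $t_0<0$ and $t_1>\tau$ at which $\mathcal E$ is as small as we like. On $[t_0,t_1]$ use the curve of Sec. B with large $b$. By Eqs. (S4) and (S6), its ends have small $a\langle H_B\rangle$. Join both ends to $\Psi_B^2$ by Sec. D.

The extra time does not change $G_{\bar X}$, because $H_B\Psi_B=0$. Equations (S2) and (S4)–(S6) then give $\limsup(-a\ln G)\le\mathcal G(\tau)$, once $b\to\infty$ and the remaining errors are sent to zero.

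**Upper bound on $G$.** For each $N$ pick a path $X^N$ with $G_{X^N}\ge G$. Put $U^N_t=V(\cdot-X^N_t)$ for $t\in[0,\tau]$ and $U_t^N=0$ otherwise. Start from a subsequence realising $\liminf(-a\ln G)$. Along a further subsequence, $U^N$ converges weak-$*$ to some $U$ that is smooth in $x$. By the Arzelà-Ascoli theorem,

$$
R^N_t=\int_0^t(U^N_{t'}-U_{t'})\,dt'
$$

tends to zero uniformly, together with its spatial gradient.

We now use exponential weights in the manner of Agmon and Davies [15]. Let $\theta(t,x)$ be smooth with compact support, and set $\Theta_t=\sum_i(\theta+R^N)(t,x_i)$. The term $R^N$ removes the rapid motion of the ion from the estimate. Let $\dot\psi=-[H_B+\sum_iU_t^N(x_i)]\psi$, with $\psi_t=\Psi_B$ for $t\le0$. Integration by parts gives

$$
\frac d{dt}\ln\|e^{\Theta}\psi\|\le-E_N\big(U_t-\partial_t\theta-|\nabla\theta+\nabla R^N|^2\big).
$$

Integrate over an interval $[-T,T]$ that contains $[0,\tau]$ and the support of $\theta$. At its ends $\Theta=o(N)$ uniformly, and $G_{X^N}=\langle\Psi_B|\psi_T\rangle\le\|\psi_T\|$. The functional $aE_N$ is $\mathcal N$-Lipschitz in the supremum norm. Equation (S6) and dominated convergence therefore give

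$$
\liminf(-a\ln G)\ge\int e\big(U_t-\partial_t\theta-|\nabla\theta|^2\big)\,dt=\inf_\rho\mathcal L(\theta,\rho),
$$

$$
\mathcal L(\theta,\rho)=\int\Big\{\mathcal E[\rho_t]+\int(U_t-\partial_t\theta-|\nabla\theta|^2)\rho_t\Big\}dt .
$$

Here $\rho\ge0$, $\int\rho_t=\mathcal N$, and $\rho-\nu$ is square integrable in space-time.

The functional $\mathcal L$ is concave in $\theta$. For each $\theta$ it is convex in $\rho$ and has weakly compact sublevel sets. Under these conditions the minimax theorem [16] gives $\sup_\theta\inf_\rho\mathcal L=\inf_\rho\sup_\theta\mathcal L$.

By the Riesz representation theorem, $\sup_\theta\iint(-\partial_t\theta-|\nabla\theta|^2)\rho$ equals the minimum of $\int K\,dt$ over currents obeying the continuity equation. Finally,

$$
\iint U\rho=\lim_N\iint U^N\rho\ge\int_0^\tau\mathcal V[\rho_t]\,dt .
$$

Hence $\liminf(-a\ln G)\ge\mathcal G(\tau)$, which completes the proof of Eq. (4).

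## F. Spectral weights and the residue

**Equation (6).** The inequality $W(\varepsilon/a)\le e^{\tau\varepsilon/a}G(\tau)$ gives the upper bound on $W$. The function $\mathcal G$ is concave because $\ln G$ is convex.

If $\varepsilon=\mathcal G'(\tau)$, Chebyshev's inequality with exponents slightly above and below $\tau$ shows that the probability measure $A(\omega)e^{-\tau\omega}d\omega/G(\tau)$ concentrates at $a\omega=\varepsilon$. The window in Eq. (6) therefore has weight $\exp\{-[\mathcal G(\tau)-\tau\varepsilon+O(\delta)+o(1)]/a\}$. By concavity, $\mathcal G(\tau)-\tau\varepsilon=I(\varepsilon)$. This is the Gärtner-Ellis argument [17].

**The edge of the spectrum.** Let $\mathcal S$ denote the last expression in Eq. (7). Its integrands are non-negative.

Put $q=\rho_V-\nu$ and $\Delta=\nu\int V-\varepsilon_0$. Try the flow $\rho_t=\nu$ for $t<0$ and $\rho_t=\rho_V-u^2q$ for $t>0$, with $u=e^{-\kappa t}$. Since $\rho_t\ge u^2\nu$, the gradient current has $K\le\dot u^2\|q\|_{-1}^2/\nu$. By convexity, $\mathcal E+\mathcal V-\varepsilon_0\le u^2\Delta$. Optimising $\kappa$ gives

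$$
\mathcal S\le2\|q\|_{-1}\sqrt{\Delta/\nu}. \tag{S7}
$$

Cutting a flow for Eq. (7) at $t=\tau/2$ and reflecting it in time shows that $0\le\mathcal G(\tau)-\tau\varepsilon_0\le\mathcal S$.

Conversely, a nearly optimal flow for $\mathcal G(\tau)$ has a time $t_*\in[0,\tau]$ at which $\mathcal E+\mathcal V-\varepsilon_0\le C/\tau$. By Eq. (S1), $\rho_{t_*}$ is within $C/\sqrt\tau$ in $L^2$ of a translate $\tilde\rho$ of $\rho_V$. Keep the cheaper side of $t_*$, reversing time if needed. Continue it by $\rho_{t_*}+(t-t_*)^2(\tilde\rho-\rho_{t_*})$ for unit time, and then let it rest at $\tilde\rho$. Since $\min\rho_V>0$, the added action is $O(1/\tau)$.

Hence $\mathcal G(\tau)-\tau\varepsilon_0\to\mathcal S$ as $\tau\to\infty$. It follows that $I(\varepsilon_0)=\mathcal S$ and that $I=\infty$ below $\varepsilon_0$.

**Equation (7).** The state $\psi_\tau=e^{-\tau H/2}\Psi(0)/\sqrt{G(\tau)}$ obeys the identity

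$$
Z=G(\tau)\,e^{\tau E_0}\,\langle\psi_\tau|\Psi_0\rangle^2 .
$$

Its energy is $-G'(\tau)/G(\tau)\le-\ln G(\tau)/\tau$, by convexity of $\ln G$. Therefore $a\langle\psi_\tau|H-E_0|\psi_\tau\rangle\le\mathcal S/\tau+o(1)$.

For large $\tau$, Sec. D and Eq. (S2) give

$$
1\ge\langle\psi_\tau|\Psi_0\rangle=\langle\psi_\tau|e^{-t(H-E_0)}|\Psi_0\rangle\ge e^{-\eta/a},
$$

where $t$ is the duration of the joining curve and $\eta$ is arbitrarily small. Letting $a\to0$ and then $\tau\to\infty$ proves $-a\ln Z\to\mathcal S$.

**Pinned ion.** Rescale the interval $[0,\tau]$ to unit length. The action becomes $B+\bar K/\tau+\tau\bar U$, where $B$ comes from times outside the interval. The three functionals are convex, weakly lower semicontinuous and independent of $\tau$.

The minimiser is unique, by strict convexity in $\rho$ and then in $j$. As $\tau'\to\tau$, the minimisers converge weakly and the total action converges. Hence $\bar K$ and $\bar U$ converge separately. Using each minimiser as a trial flow for the other problem gives $\mathcal G'(\tau)=\bar U-\bar K/\tau^2$.

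Thus $\mathcal G'$ is continuous, and it tends to $\varepsilon_0$ as $\tau\to\infty$. For small $\tau$, comparison with the uniform flow gives $\int(K+\mathcal E)dt\le C\tau$. Then $\|\rho_{t'}-\nu\|\le C\sqrt\tau$ at some $t'\in[-1,0]$. The continuity equation gives $|\int V(\rho_t-\rho_{t'})|\le C\sqrt\tau$ for $t\in[0,\tau]$. So $\mathcal G(\tau)=\tau\nu\int V+O(\tau^{3/2})$, and $\mathcal G'$ takes every value between $\varepsilon_0$ and $\nu\int V$.

## G. Bounds on the residue

**Uniformity in $L$.** The norms $\|V\|_1$ and $\|V\|$ are bounded uniformly in $L\ge1$. Completing the square gives $\Delta\le\|V\|^2/16\pi$. With $\varphi=\ln\sqrt{\rho_V}$, Eq. (S1) at $\rho=\nu$ and the GP equation read

$$
\Delta=\nu\|\nabla\varphi\|^2+4\pi\|q\|^2,\qquad8\pi q=\mu-V+\nabla^2\varphi+|\nabla\varphi|^2 .
$$

For $k\ne0$ it follows that $8\pi|q_k|\le\|V\|_1+\Delta/\nu+|k|\,|(\nabla\varphi)_k|$. Use this in $\|q\|_{-1}^2=L^{-3}\sum_k|q_k|^2/k^2$ for $|k|<1$, and use $\|q\|^2\le\Delta/4\pi$ for the other modes. Since $L^{-3}\sum_{0<|k|<1}k^{-2}$ is bounded, so is the right-hand side of Eq. (S7).

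**Equation (8).** For a pinned ion, Eq. (S1) splits the action minus $\tau\varepsilon_0$ into two parts. The first is the left-hand side of Eq. (S3), with $-\nabla^2+U_t=h_V$. It is at least $-\mathcal N\ln(L^{-3}\langle1|e^{-\tau h_V}|1\rangle)$, which tends to $\mathcal S_{\rm GP}$ as $\tau\to\infty$.

The second part is $4\pi\int\|\rho_t-\bar\rho_t\|^2dt$, where $\bar\rho_t=\rho_V$ on $[0,\tau]$ and $\bar\rho_t=\nu$ elsewhere. Nearly optimal flows have $\int K\,dt\le\mathcal S+1$. Therefore $t\mapsto\int q\rho_t$ is Hölder continuous with exponent $1/2$, uniformly in $\tau$. But $\int q\bar\rho_t$ jumps by $\|q\|^2>0$ at $t=0$. The second part is thus bounded below by a positive constant for all $\tau\ge1$, which proves Eq. (8).

**Equation (9).** For the potential $gV$, regular perturbation theory gives

$$
q_k=-\frac{2g\nu k^2V_k}{E_k^2}+O(g^2),\qquad\varepsilon_0=g\nu\!\int\!V-\frac{g^2\nu}{L^3}\sum_{k\neq0}\frac{k^2|V_k|^2}{E_k^2}+O(g^3).
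$$

The formula for $\mathcal S_{\rm GP}$ follows directly. To quadratic order in $y=\rho-\nu$, we have $K+\mathcal E=L^{-3}\sum_k(|\dot y_k|^2+E_k^2|y_k|^2)/4\nu k^2$. Insert into Eq. (7) the flow $y_k=q_ke^{E_kt}/2$ for $t<0$ and $y_k=q_k(1-e^{-E_kt}/2)$ for $t>0$. With Eq. (S1), this gives the stated value as an upper bound on $\mathcal S$.

For the lower bound, fix $\tau$ and a path $X_t$. Let $y$ and the current $2\nu\nabla\theta$ minimise the quadratic action, and put $\beta=\nabla y/2\nu$. Then $y$, $\nabla\theta$ and $\beta$ are $O(g)$ and decay exponentially in time, uniformly in the path. For an arbitrary flow use

$$
\frac{|j|^2}{4\rho}\ge j\cdot\nabla\theta-\rho|\nabla\theta|^2,\qquad|\nabla\sqrt\rho|^2\ge\beta\cdot\nabla\rho-\rho|\beta|^2 .
$$

Integrate by parts, use the Euler-Lagrange equation of the quadratic problem, and minimise pointwise over $\rho$. The action is then at least

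$$
g\tau\nu\!\int\!V-\iint\big[4\pi y^2+\nu|\nabla\theta|^2+\nu|\beta|^2\big]+O(g^3).
$$

Apart from the error term, this is the quadratic minimum, which equals

$$
g\tau\nu\!\int\!V-\frac{g^2\nu}{2L^3}\sum_{k\ne0}\frac{k^2|V_k|^2}{E_k}\int_0^\tau\!\!\int_0^\tau e^{-E_k|t-t'|}\cos[k\cdot(X_t-X_{t'})]\,dt\,dt' .
$$

It is lowest for an ion at rest. Now use $\mathcal S\ge\mathcal G(\tau)-\tau\varepsilon_0$, divide by $g^2$, and let $g\to0$ and then $\tau\to\infty$. This gives Eq. (9).

## H. The molecular ladder

For $\kappa>0$ define $F(\kappa)=\min_\lambda[e_c(\lambda)+\kappa\lambda]$. This is the minimum of the functional in Eq. (10) plus $\kappa\|\phi\|^2$. By strict convexity in $\phi^2$, its minimiser $\phi_\kappa\ge0$ is unique, and $F'(\kappa)=\|\phi_\kappa\|^2\equiv\lambda_\kappa$.

The minimiser is either zero or an exponentially decaying positive solution of the GP equation. With $U_\kappa=8\pi\phi_\kappa^2$, we have in both cases

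$$
-\nabla^2+V+U_\kappa\ge-\kappa,\qquad F(\kappa)=-\|U_\kappa\|^2/16\pi .
$$

Put $\Lambda=\ln(1/\nu)$ and $\tau=\Lambda/\kappa$. We show that, as $\nu\to0$ with $L\ge\nu^{-1/2}$,

$$
\mathcal G(\Lambda/\kappa)/\Lambda\to F(\kappa)/\kappa . \tag{S8}
$$

**Upper bound.** Take a smooth, compactly supported $\phi$ with $\|\phi\|^2=\lambda$, and put $\nu'=\nu-\lambda/L^3$. This is positive for small $\nu$. Use the flow $\rho_t=\nu'+p_{d(t)}*\phi^2$, where $d(t)$ is the distance from $t$ to $[0,\tau]$.

Outside this interval $j=\pm\nabla\rho$, so $K+\|\nabla\sqrt\rho\|^2$ is half the rate of entropy change. The two sides together contribute $\int\rho_0\ln(\rho_0/\nu)\le\lambda\Lambda+O(1)$. Their interaction term is $4\pi\|\phi^2-\lambda/L^3\|_{-1}^2=O(1)$.

Inside the interval, $\mathcal E+\mathcal V$ is at most the functional in Eq. (10) plus $o(1)$. Minimising over $\phi$ gives the upper bound in Eq. (S8).

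**Lower bound.** Fix $\kappa'<\kappa$ and a smooth path $X_t$. On $[0,\tau]$ use

$$
4\pi(\rho-\nu)^2\ge U_{\kappa'}(\rho-\nu)-U_{\kappa'}^2/16\pi,
$$

with $U_{\kappa'}$ periodised and centred at $X_t$. At other times drop the interaction. The action is then at least $\tau[F(\kappa')-o(1)]$ plus the left-hand side of Eq. (S3), with $U_t=(V+U_{\kappa'})(\cdot-X_t)$.

Localising in a ball of radius $L/4$ around the ion shows that $-\nabla^2+U_t\ge-\kappa'-o(1)$ on the torus. Applying Duhamel's formula twice gives

$$
\langle1|\mathcal Te^{-\int_0^\tau(-\nabla^2+U_t)dt}|1\rangle\le L^3+C\tau+C\tau^2e^{[\kappa'+o(1)]\tau}.
$$

The right-hand side of Eq. (S3) is therefore at least $-C\Lambda^2\nu^{1-\kappa'/\kappa-o(1)}$. This tends to zero uniformly in the path. Letting $\kappa'\to\kappa$ proves Eq. (S8).

**Equation (11).** The limit in Eq. (S8) is a differentiable function of $1/\kappa$. Its slope is $F-\kappa F'=e_c(\lambda_\kappa)$, which takes every value in $(e_c(\infty),0)$ as $\kappa$ varies. Its Legendre transform at this slope is $\lambda_\kappa$.

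Take any sequence with $\nu\to0$ and $a\to0$ so fast that $-(a/\Lambda)\ln G(\Lambda/\kappa)\to F(\kappa)/\kappa$. Equations (4) and (S8) allow this for all rational $\kappa$ at once, and concavity in $1/\kappa$ extends it to all $\kappa$. The first argument of Sec. F now applies with $\Lambda/a$ in place of $1/a$.

It bounds $W(e_c(\lambda)/a)$ from above by $\nu^{[\lambda-o(1)]/a}$. Windows just below this energy give the matching lower bound, since the inverse of $e_c$ is continuous. This proves Eq. (11).
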